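\documentclass[twocolumn,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{How long can a dissipative structure postpone equilibrium in a closed system?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A transient Turing pattern can delay the relaxation of a closed chemical
system, as Awazu and Kaneko found numerically. We determine how large this
delay can be in their reaction-diffusion model. As the initial resource
concentration $a$ grows, the relaxation time of the uniform state stays
bounded. We prove that the relaxation time of a pattern is at most of order
$a$, whatever the system size and the diffusion constants, and that this order
is attained when the inhibitor diffuses fast. An arbitrarily weak random
perturbation then condenses into a single spike, and the relaxation curve is
obtained in closed form. The delay is therefore unbounded, and it needs neither
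a threshold inhomogeneity nor a succession of patterns. The generality of the
bound and its meaning for self-sustaining systems are discussed.
\end{abstract}

\maketitle

Chemical rhythms and Turing patterns are paid for by a steady consumption of
resources \cite{np,pearson}. A closed vessel holds a finite supply, so any
dissipative structure in it is a transient. The structure is not a passive
consumer, however. By rearranging the reactants, it changes the rate at which
the supply is spent.

Awazu and Kaneko \cite{ak} showed by simulation that this feedback can hinder
relaxation. In their model the delay appeared above a threshold $\delta_c$ of
initial inhomogeneity, and it peaked at an intermediate diffusion constant of
the resource. They attributed it to a succession of patterns, each producing a
plateau. Slow relaxation has since been studied in well-mixed networks
\cite{ak2,sugie}, and closed reversible Gray-Scott systems have been shown to
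approach their open counterparts \cite{liang,lw}. Lifetimes proportional to the
size of a reservoir are reported in Refs.~\cite{hao,remlein}. There the rate
constants are scaled so that the reservoir drains slowly, and the long lifetime
is not caused by a pattern. Entropy methods give exponential relaxation for
wide classes of closed systems, at rates that depend on the domain and the
diffusion constants \cite{dft}. To our knowledge, the delay caused by the
pattern itself has been neither proved nor bounded.

Here we ask how much time a closed system can gain by forming a structure, with
all its rate constants fixed. We answer this for the model of Ref.~\cite{ak} by
upper and lower bounds of the same order.

The model has an activator $u$, an inhibitor $v$ and a resource $A$ on a ring of
$N\ge3$ sites. The reactions are I) $A+v+2u\to B+3u$,
II) $u\rightleftharpoons v$, and III) $A+u\rightleftharpoons A+v$. With
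$r_i=A_iv_iu_i^2$ and $\Delta x_i=x_{i+1}+x_{i-1}-2x_i$,
\begin{align}
\dot u_i&=r_i-(1+A_i)(u_i-v_i),\label{u}\\
\dot v_i&=-r_i+(1+A_i)(u_i-v_i)+D_v\Delta v_i,\label{v}\\
\dot A_i&=-r_i+D_A\Delta A_i.\label{A}
\end{align}
As in Ref.~\cite{ak}, we start from $A_i=a$, $v_i=S$ and
$u_i=u_i^{\rm in}\in[S-\delta,S+\delta]$, where $0\le\delta\le S$. Brackets
$\av{\cdot}$ denote the average over sites. The relaxation time $T$ is the time
at which the nonincreasing function $\av A$ reaches $a/10$. All concentrations
stay nonnegative, $A_i\le a$, and the total
$M=\sum_i(u_i+v_i)\equiv2N\bar S$ is conserved.

The reference case is the uniform state. Put $g(u)=u/(1+u^2)$. Since
$g'\ge-1/8$, the equation $u+g(u)=n$ has a unique root $U(n)$. Let
$u_*=U(2S)$ and $v_*=g(u_*)$. For $\delta=0$ the reduction (\ref{red}) below
gives
\begin{equation}
\lim_{a\to\infty}T=\frac{\ln10}{v_*u_*^2},\label{unif}
\end{equation}
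which is about $0.30$ for $S=4$. Extra resource buys the uniform state no extra
time. The Turing-unstable range found in Ref.~\cite{ak} is $S>3/4$, that is,
$u_*>1$.

Our first result limits the delay that any structure can produce.

\smallskip\noindent{\bf Theorem 1.} {\it For all $N$, all $D_v,D_A\ge0$ and all
initial states as above,
\begin{equation}
T\le\frac92\,\frac{S+\delta/2}{(S-\delta/2)^2}\,a+O(a^{3/4})
\le\frac{27a}{S}+O(a^{3/4})\label{ceil}
\end{equation}
as $a\to\infty$. The error term depends only on $S$.}
\smallskip

Next we show that the order $a/S$ is reached by self-organization. Fix $S>3/4$
and $1/3<\gamma<1/2$, and let $a\to\infty$ with
\begin{equation}
N=\lfloor a^\gamma\rfloor,\qquad D_v\ge a^3.\label{reg}
\end{equation}
We call the initial states {\it generic} if $\av{u^{\rm in}}\to S$ and the
largest $u_i^{\rm in}$ exceeds all the others by at least $a^{-1/2}$. Raising
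one site of the uniform state by $a^{-1/2}$ gives an example. Another is the
choice of Ref.~\cite{ak}, independent uniform $u_i^{\rm in}$, with any fixed
$\delta>0$. The gap condition then has probability
$(1-a^{-1/2}/2\delta)^N\to1$, so the limits below hold in probability. Define
\[
\Phi(s)=\frac8{\pi^2}\sum_{k\ {\rm odd}}\frac{e^{-k^2s}}{k^2},\qquad
\Psi(s)=\frac8{\pi^2}\sum_{k\ {\rm odd}}e^{-k^2s},
\]
where $k$ runs over positive integers.

\smallskip\noindent{\bf Theorem 2.} {\it Assume (\ref{reg}) and generic initial
states.

(a) Fix $\kappa>0$ and put
\begin{equation}
D_A=\frac{2S\kappa N^2}{\pi^2a},\qquad s=\frac{2S\kappa t}{a}.\label{scal}
\end{equation}
If $\kappa\Psi(s_1)>1$, then $\av A/a\to\Phi(s)$ uniformly for $0\le s\le s_1$.
Apart from an initial time $O(a^{-1}\ln a)$, a single site holds a fraction
$1-o(1)$ of $M$ throughout this interval.

(b) The longest relaxation time $T_{\max}=\sup_{D_A\ge0}T$ satisfies
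\begin{equation}
\frac4{e\pi^2}-o(1)\le\frac{S\,T_{\max}}{a}\le\frac9{20}+o(1).\label{main}
\end{equation}

(c) For $D_A=0$, $T=O(a^\gamma)$.}
\smallskip

The two constants in (\ref{main}) are $0.149\ldots$ and $0.45$. Comparison with
(\ref{unif}) shows that the pattern slows relaxation by a factor of order $a$,
and Theorem 1 shows that no choice of $N$, $D_v$, $D_A$ or $\delta$ gives a
higher order. In the regime (\ref{reg}) the threshold $\delta_c$ disappears.
The lower bound comes from one persistent spike, so re-organizations of the
pattern can improve on it by at most a factor of about three.

The peak in the $D_A$-dependence also follows. Let $s_0\approx2.09$ solve
$\Phi(s_0)=1/10$. As $\Psi>\Phi$, part (a) applies beyond $s_0$ whenever
$\kappa\ge10$, and then
\[
T=[1+o(1)]\,\frac{s_0a}{2S\kappa}=[1+o(1)]\,\frac{s_0N^2}{\pi^2D_A}.
\]
Thus $T/a$ tends to zero at $D_A=0$, is positive at intermediate $\kappa$, and
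falls as $1/\kappa$ for large $\kappa$.

The third result holds at any fixed size and any fixed $D_v>0$.

\smallskip\noindent{\bf Theorem 3.} {\it Fix $N$, $S$ and $\delta>0$ with
$S-\delta/2>3/4$. For almost every $u^{\rm in}$ there is a finite $K$ such
that, for all $D_v>0$, $D_A\ge0$ and $t\ge0$,
\begin{gather}
\lim_{a\to\infty}\frac{\av A(t)}a\ge\frac12\,e^{-K/D_v-\lambda t},\label{fixed}\\
\lambda=(M-3N/2)^{-3}+\pi^2D_A/N^2.\nonumber
\end{gather}}

For the values $N=200$, $S=4$, $D_v=250$ and $D_A=0.25$ of Ref.~\cite{ak}, the
long-time decay rate of this limiting curve is below $6.2\times10^{-5}$. The
rate for the uniform state is $7.75$. Moreover, (\ref{fixed}) gives
$\liminf_{a\to\infty}T\ge(\ln5-K/D_v)/\lambda$. An arbitrarily large delay is
therefore possible with $N$, $D_v$ and $D_A$ independent of $a$.

We now turn to the mechanisms and the proofs, beginning with Theorem 1. The
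idea is that resource is saved only at sites depleted of $u$ and $v$. Diffusion
refills such sites unless $u$ and $v$ are kept unequal somewhere, and keeping
them unequal against reaction II costs resource.

Take a finite $t\le T$ and write $[f]=\int_0^t\av f\,dt'$. By (\ref{A}),
$[r]\le0.9a$. For a level $\ell>0$, let $I_\ell=1$ where
$\min(u,v)\le\ell<\max(u,v)$, and $I_\ell=0$ elsewhere. We have
$\sum_i{\bf 1}_{v_i>\ell}\,\Delta v_i\le0$. With $x_+=\max(x,0)$, it follows
that at almost every time
\[
\frac d{dt}\av{(u-\ell)_++(v-\ell)_+}\le\av r-\av{(1+A)|u-v|I_\ell}.
\]
Integration gives, for every $\ell$,
\begin{equation}
\big[(1+A)|u-v|I_\ell\big]\le R\equiv0.9a+2\bar S.\label{lev}
\end{equation}
Call a site {\it idle} when $u,v\le\ell$, and {\it active} otherwise. At an
active site, either $u,v>\ell/2$, so that $r\ge A\ell^3/8$, or $I_{\ell/2}=1$
and $|u-v|\ge\ell/2$. Hence
\begin{equation}
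[A\,{\bf 1}_{\rm active}]\le7.2\,a/\ell^3+2R/\ell.\label{act}
\end{equation}

To count idle sites we adapt the duality estimate of Pierre and Schmitt
\cite{ps}. Let $q$ solve $\dot q=(D_v/2)\Delta q$ with
$q_i(0)=(u_i^{\rm in}+S)/2$. By the maximum principle $q_-\le q_i\le q_+$,
where $q_\pm=S\pm\delta/2$. Put $W=\int_0^t(v-q)\,dt'$. Adding (\ref{u}) and
(\ref{v}) shows that $u+v-2q=D_v\Delta W$. Therefore $X=(u+v-2q)(v-q)$ obeys
\begin{equation}
[X]=D_v[\dot W\Delta W]=-\tfrac12D_v\av{(W_{i+1}-W_i)^2}\le0.\label{dual}
\end{equation}
On the other hand, for $\ell<q_-$ we have pointwise
\begin{equation}
X\ge2(q_--\ell)^2\,{\bf 1}_{\rm idle}-|u-v|\int_0^{q_+}I_{\ell'}\,d\ell'.
\label{point}
\end{equation}
At an idle site this is immediate. Elsewhere we need only treat $X<0$, which
happens in two ways. If $v<q$ and $u+v>2q$, then $|X|\le(u-v)(q-v)$, and
$I_{\ell'}=1$ for $v<\ell'<q$. If $v>q$ and $u+v<2q$, then
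$|X|\le(v-u)(q-u)$, and $I_{\ell'}=1$ for $u<\ell'<q$. This proves
(\ref{point}).

Combining (\ref{lev}), (\ref{dual}) and (\ref{point}) gives
$[{\bf 1}_{\rm idle}]\le q_+R/[2(q_--\ell)^2]$. Since
$at/10\le[A]\le a[{\bf 1}_{\rm idle}]+[A\,{\bf 1}_{\rm active}]$, we obtain
\[
T\le\frac{5q_+R}{(q_--\ell)^2}+\frac{72}{\ell^3}+\frac{20R}{a\ell}.
\]
The choice $\ell=a^{-1/4}$ proves Theorem 1.

Next we prove Theorem 2. The activator first condenses on one site, before an
appreciable part of the resource is spent. The resource elsewhere is then used
only as fast as it diffuses to that site. Selection of the largest initial
value by a fast inhibitor is known in models without a depleting resource
\cite{mc}, as is coarsening to one peak \cite{iom}. What we need are estimates
that survive the depletion. Below, $c$ and $C$ are positive constants depending
only on $S$, and $\bar u=\av u$, $\bar v=\av v$. We label the initially highest
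site $0$.

We first check that $v$ is almost uniform. The kernel of $e^{D_vt\Delta}$
differs from $1/N$ by at most
$N^{-1}\sum_{k=1}^{N-1}e^{-4D_vt\sin^2(\pi k/N)}$, whose time integral is
$(N^2-1)/(12ND_v)$. Since $\dot v=D_v\Delta v-\dot u$ and $v$ is initially
uniform, Duhamel's formula gives
\[
\eta\equiv\sup_{i,t}|v_i-\bar v|
\le\frac N{12D_v}\Big(aM^2\sup_{i,t}v_i+(1+a)M\Big).
\]
Inserting $v_i\le M$ yields $\eta=O(a^{4\gamma-2})=o(1)$. Hence
$v_i\le2\bar S+1$, and inserting this bound yields
\begin{equation}
\eta=O(a^{3\gamma-2})=o(a^{-1/2}),\label{eta}
\end{equation}
uniformly in $D_A$.

Condensation takes place in the fast time $\tau=at$, for which we use a prime.
Summing (\ref{u}) shows that the total resource consumed by time $\tau$ is at
most $M(1+2\tau)$. Thus $A_i\ge a-M(1+2\tau)$ at every site, and
$A_i/a=1-o(a^{-1/2})$ as long as $\tau=O(\ln a)$. On this time range let
$\epsilon$ stand for any term that is uniformly $o(a^{-1/2})$. For
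$\theta_i=\arctan u_i$, Eqs.~(\ref{u}), (\ref{v}) and (\ref{eta}) give
\begin{align}
\theta_i'&=\bar v-\tfrac12\sin2\theta_i+\epsilon,\label{th}\\
\bar v'&\le(1+\bar u^2)\,\big(g(\bar u)-\bar v\big)+\epsilon.\label{vb}
\end{align}
In (\ref{vb}) we used $\av{u^2}\ge\bar u^2$, and $\bar u=2\bar S-\bar v$.

The function $g(2S-x)-x$ is strictly decreasing and vanishes at $x=v_*<1/2$.
Fix $v_c\in(v_*,1/2)$. By (\ref{vb}), $\bar v'\le-c$ whenever $\bar v\ge v_c$.
So after a time $\tau_0=O(1)$ we have
\[
\bar v\le v_c,\qquad\bar u\ge b\equiv2S-1/2>1.
\]
For $j\ne0$ the differences $\psi_j=\theta_0-\theta_j$ satisfy
\begin{equation}
\psi_j'=-\cos(\theta_0+\theta_j)\sin\psi_j+\epsilon.\label{psi}
\end{equation}
Initially $\psi_j\ge a^{-1/2}/(1+4S^2)$, and $|\psi_j'|\le|\psi_j|+\epsilon$.
Therefore $\psi_j(\tau_0)\ge ca^{-1/2}$.

After $\tau_0$ no site can rise through $u=1$, because there (\ref{th}) gives
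$\theta'\le v_c-1/2+\epsilon<0$. Consider the sites $j\ne0$ that are still
above $1$. While their $\psi_j$ are positive, $u_0$ is the largest
concentration, so $u_0\ge\bar u\ge b$. Then
$\theta_0+\theta_j\ge\arctan b+\pi/4>\pi/2$, and (\ref{psi}) gives
$\psi_j'\ge c\psi_j$, the error being negligible against $a^{-1/2}$. These
$\psi_j$ thus stay positive and grow exponentially. As $\psi_j<\pi/2$, every
$u_j$ with $j\ne0$ is at most $1$ after a time $O(\ln a)$.

From then on $u_0\ge M-3N/2\ge cN$. Keeping only site $0$ in the loss term
$\av r$ of (\ref{v}) gives $\bar v'\le C-cN(\bar v-\eta)_+$. One time unit
later, $\bar v\le C/N$. Equation (\ref{th}) now gives
$\theta_j'\le C/N-2\theta_j/\pi$ for $j\ne0$. Hence, at a time
$t_*=O(a^{-1}\ln a)$,
\begin{equation}
v_i\le\frac CN,\quad u_j\le\frac CN\ \ (j\ne0),\quad A_i=a[1-o(1)].
\label{start}
\end{equation}

We must show that this spike survives for a time of order $a$, although the
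resource at its own site is soon almost exhausted. Choose $1/3<\beta<\gamma$
and put $m=a^{-\beta}$, so that $mN\to\infty$ and $am^3\to0$. For
$0\le i\le N-1$ define
\[
m_i=m\,[1+i(N-i)/D_v]\in[m,2m].
\]
Then $D_v\Delta m_j=-2m$ for $j\ne0$, and $D_v\Delta m_0\le2mN$. Let $\mu_j$ be
the smaller root of $g(\mu_j)=m_j$. It satisfies $\mu_j\le4m$ and
$0<\mu_j-m_j=m_j\mu_j^2\le32m^3$. Finally, choose $\sigma>0$ with
$1+2\sigma<\kappa\Psi(s_1)$. We claim that, from $t_*$ until $s=s_1$,
\begin{equation}
v_i<m_i,\quad u_j<\mu_j\ (j\ne0),\quad A_0>A_c\equiv\frac{1+\sigma}{mM}.
\label{box}
\end{equation}
By (\ref{start}) this holds at $t_*$ for large $a$. Suppose that it first fails
at a later time in this range.

Up to that time, $u_0\ge M-6mN=M[1-o(1)]$, and $v_ju_j^2\le32m^3=o(1/a)$ for
$j\ne0$. Let $p$ solve $\dot p_j=D_A\Delta p_j$ for $0<j<N$, with $p_j(0)=1$
and $p_0=p_N=0$. Each $p_j$ is nonincreasing in time, so the comparison
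principle gives
\begin{equation}
A_j(t)\ge[1-o(1)]\,a\,p_j(t).\label{low}
\end{equation}
With $x_k=\pi k/2N$ and sums over odd $k<N$, the sine expansion of $p$ yields
\begin{align}
p_1=p_{N-1}&=\frac4N\sum_k\cos^2\!x_k\;e^{-4D_At\sin^2x_k},\nonumber\\
\av p&=\frac2{N^2}\sum_k\cot^2\!x_k\;e^{-4D_At\sin^2x_k}.\label{p}
\end{align}
Under (\ref{scal}), $4D_At\sin^2x_k\le k^2s$. The supply to the spike therefore
obeys
\[
J\equiv D_A(A_1+A_{N-1})\ge[1-o(1)]\,\kappa\Psi(s_1)M\ge(1+2\sigma)M.
\]
We can now exclude each of the four ways of leaving (\ref{box}).

(i) If $u_j=\mu_j$, then
\[
\dot u_j=A_j(1+\mu_j^2)(v_j-m_j)+v_j-\mu_j<0.
\]

(ii) If $v_j=m_j$ with $j\ne0$, then $g(u_j)\le m_j$ and
$\Delta v_j\le\Delta m_j$, so
\[
\dot v_j\le\mu_j-m_j+D_v\Delta m_j\le32m^3-2m<0.
\]

(iii) If $v_0=m$, then, because $mu_0\to\infty$ and $A_0\ge A_c$,
\begin{align*}
\dot v_0&\le-A_0u_0(mu_0-1)+u_0+2mN\\
&\le-\sigma M+o(M)<0.
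\end{align*}

(iv) If $A_0=A_c$, then
\[
\dot A_0\ge J-A_c(mM^2+2D_A)\ge\sigma M-o(1)>0.
\]
In each case the motion points strictly inward, which is impossible at a first
exit. This proves (\ref{box}). The condition $\kappa\Psi>1$ thus says that the
diffusive supply exceeds the rate $M$ at which reaction II erodes the spike.

It remains to show that the spike is a perfect sink. Integrating (\ref{u}) at
site $0$ gives
\[
\int_{t_*}^tA_0(u_0-v_0)\,dt'\le\int_{t_*}^tr_0\,dt'+M\le Na+M.
\]
Since $u_0-v_0\ge M/2$ there, $\int_0^tA_0\,dt'=O(a)$. Now compare $A_j$,
$j\ne0$, with pure diffusion driven by the boundary value $A_0(t)$. That
boundary value adds at most $2D_A\int_0^tA_0\,dt'$ to the total $a\sum_jp_j$.
Hence $\av A\le a\av p+O(a/N)$, and with (\ref{low}) we get
$\av A/a=\av p+o(1)$. The terms of $\av p$ in (\ref{p}) are bounded by
$8/(\pi k)^2$, so $\av p\to\Phi(s)$ uniformly. This proves part (a).

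For the lower bound in part (b), take $\kappa=e\pi^2/8$ and $s_1=1$. Then
$\kappa\Psi(1)>1$ and $\Phi(1)>1/10$, so
$T\ge a/(2S\kappa)=4a/(e\pi^2S)$ for large $a$.

For the upper bound, fix a small $\ell$ and take $a$ so large that $\eta<\ell$.
When $\bar v>2\ell$, every site is active. By (\ref{act}) and $\av A\ge a/10$,
this can last only for a total time $O(1)$ before $T$. At all other times
$v_i\le3\ell$ everywhere, so
\[
\av{|u-v|I_{3\ell}}\ge\bar u-3\ell-\bar v\ge2\bar S-7\ell.
\]
Equation (\ref{lev}) then gives $T\le R/(2\bar S-7\ell)+O(1)$, uniformly in
$D_A$. Letting $a\to\infty$ and then $\ell\to0$ completes part (b).

In part (c) the resource is immobile, so $\rho_i=1/(1+A_i)\le1$ is
nondecreasing in time. By (\ref{u}), $u_i-v_i=\rho_i(r_i-\dot u_i)$. Here
$\int\rho_ir_i\,dt\le\ln(1+a)$, and integration by parts with $0\le u_i\le M$
gives $-\int\rho_i\dot u_i\,dt\le M$. Since $\bar v=\bar S-\av{u-v}/2$, every
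site satisfies
\[
\int_0^Tv_i\,dt\ge(\bar S-\eta)T-\tfrac12[M+\ln(1+a)].
\]
Some site has $A_i(T)\ge a/10$, that is, $\int_0^Tv_iu_i^2\,dt\le\ln10$. At
that site put $\chi=(1-u_i^2)_+$. Then
\[
v_i\le v_iu_i^2+\chi u_i+\chi(v_i-u_i)\le v_iu_i^2+0.4+\rho_i\chi\dot u_i.
\]
The factor $\chi\dot u_i$ is the time derivative of a function with values in
$[0,2/3]$. So the last term integrates to at most $2/3$, and
$\int_0^Tv_i\,dt\le3+0.4T$. As $\bar S\to S>3/4$, the two estimates give
$T=O(M+\ln a)=O(a^\gamma)$. Theorem 2 is proved.

For Theorem 3 we hold all parameters fixed and use the slow variables
$n_i=u_i+v_i$ and $\alpha_i=A_i/a\ge e^{-M^3t}$. With these frozen, the fast
equation is
\[
u_i'=\alpha_i(1+u_i^2)\,[n_i-u_i-g(u_i)].
\]
Its root $U(n_i)$ is globally attracting and exponentially stable, uniformly on
bounded intervals of $t$. Under these conditions Tikhonov's theorem
\cite{khalil} states that the slow variables converge, uniformly on bounded
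intervals, to the solution of the reduced system
\begin{equation}
\dot n_i=D_v\Delta v_i,\qquad
\dot\alpha_i=D_A\Delta\alpha_i-v_iu_i^2\alpha_i,\label{red}
\end{equation}
with $u_i=U(n_i)$ and $v_i=g(u_i)$. The case $n_i=2S$ gives (\ref{unif}).

The first equation is a discrete forward-backward diffusion equation. Selection
of a single spike by such equations is known \cite{wss,bottazzi}, and we
include the short argument for our case. The function
$E=\frac12\sum_i[\ln(1+u_i^2)+v_i^2]$ has $\partial E/\partial n_i=v_i$, so
$\dot E=-D_v\sum_i(v_{i+1}-v_i)^2$. At a stationary state $v$ is uniform. For
some $y\le1$, therefore, $k$ sites have $u=1/y$, the others have $u=y$, and
\[
k/y+(N-k)y+Ng(y)=M.
\]
Since $M>3N/2$, necessarily $k\ge1$ and $y<1$. For each $k$ this is a
nontrivial algebraic equation in $y$. The stationary states of given $M$ are
thus finite in number, and every trajectory converges to one of them.

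On perturbations $\xi$ with $\sum_i\xi_i=0$, the linearized flow is symmetric
for the inner product defined by $(-\Delta)^{-1}$. Its quadratic form is
$-D_v\sum_i\xi_i^2\,g'(u_i)/[1+g'(u_i)]$. If $k\ge2$, this form is positive on
the difference of two spike sites, where $g'<0$, so there is a positive
eigenvalue. By the center-stable manifold theorem \cite{shub}, the points
converging to such a state form a null set in the hyperplane of given $M$.
Integrating over $M$, almost every $u^{\rm in}$ leads to $k=1$. Label the spike
$0$. Its height is $1/y\ge M-3N/2$, so at the other sites $v_ju_j^2$ tends to
$y^2g(y)<(M-3N/2)^{-3}$.

In the equation for $n$, $D_v$ only rescales time. Hence there is a $t_0$,
independent of $D_v$ and $D_A$, such that $v_ju_j^2\le(M-3N/2)^{-3}$ for all
$j\ne0$ and $t\ge t_0/D_v$. Before that time, $v_ju_j^2\le M^3$. Compare
$\alpha_j$ with $p_j$ as before. The first term of (\ref{p}) gives
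$\av p\ge\frac12e^{-\pi^2D_At/N^2}$, and (\ref{fixed}) follows with
$K=M^3t_0$. This proves Theorem 3.

The upper bound is more general than the ring model. Its proof uses only that
$\Delta$ is a symmetric graph Laplacian, so it holds in any dimension and on
any finite network. It also holds if the activator diffuses with a constant
$D_u>0$. In that case (\ref{lev}) is unchanged, and we let $q$ diffuse with
constant $(D_u+D_v)/2$. The factor $v-q$ in $X$ becomes the mean of $u-q$ and
$v-q$ with weights proportional to $D_u$ and $D_v$. Then (\ref{dual}) still
gives $[X]\le0$, and (\ref{point}) survives because its right side is symmetric
in $u$ and $v$. The lower bounds on $T$ concern a finite time interval at each
$a$. By continuous dependence on parameters, they persist when a sufficiently
small $D_u$ and a sufficiently slow reverse of reaction I are added, with
smallness depending on $a$.

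In this Letter we have shown that the longest relaxation time of the
Awazu-Kaneko model is of order $a/S$, while the uniform state relaxes in a
bounded time. The longest-lived structure, up to a constant factor, is a single
spike that forms spontaneously and is fed just fast enough to survive. The
results are asymptotic in $a$ and do not give the value of $T$ at the $a=100$
of the original simulations. We expect that the condition $D_v\ge a^3$ in
Theorem 2 is far stronger than necessary. The exact constant in (\ref{main})
also remains open, since we have not followed the motion after the spike
starves. The successive plateaus of Ref.~\cite{ak} could matter at that stage.

For an experiment, the most direct signature in Theorem 2 is the change of the
controlling process. In a stirred vessel the lifetime is set by the reaction
rates. Once the spike has formed, it is set by the diffusion time $N^2/D_A$ of
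the resource, provided that the supply condition $\kappa\Psi>1$ holds. A larger
initial load allows a proportionally longer diffusion time before this
condition fails.

For self-sustaining systems such as cells, the result separates two costs.
Segregating the activator from its resource suppresses the cycle formed by
reactions I and III, which would otherwise spend any stock in a bounded time.
It cannot suppress the spontaneous decay through reaction II, which sets the
limit $a/S$. Whether a hierarchy of resources, as proposed in Ref.~\cite{ak},
can exceed this linear law is a natural next question.

\end{document}
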